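\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\TT}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ot}{\otimes}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
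\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Stable equivariant bundles for semisimple groups]
{Stable equivariant bundles for semisimple groups\\ and a splitting theorem for binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be an irreducible representation of a semisimple group. We construct a sequence of equivariant vector bundles on $\PP V$, as kernels of matrices of linear forms of constant corank one, and prove that they are slope-stable outside a short explicit list of cases. This extends a theorem of Boralevi, Faenzi and Lella on symmetric forms. On the space $\PP^d$ of binary forms, where their bundles have rank $d-1$, we show that every $\SL_2(\C)$-equivariant bundle of rank at most $(d+2)/3$ splits.
\end{abstract}

\maketitle

\section*{Introduction}

Very few indecomposable vector bundles of rank $2\le r<N$ are known on complex projective space $\PP^N$. In line with Hartshorne's conjecture on complete intersections, one expects that for $r<N/3$ every bundle splits, i.e.\ is a direct sum of line bundles. We refer to \cite{OSS} for the classical examples.

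Matrices of linear forms of constant rank are one source of interesting bundles. Boralevi, Faenzi and Lella \cite{BFL} found $\SL_{n+1}(\C)$-equivariant matrices of constant corank one on the space $\PP(S^d\C^{n+1})$ of symmetric forms, and their main theorem states that the kernels are slope-stable. For $n=1$ these kernels have rank $d-1$ on $\PP^d$, and they include the invariant instantons of \cite{F}. Landsberg and Manivel \cite{LM} studied further equivariant matrices of constant rank. Later Boralevi, Faenzi and Fr\u a\c til\u a \cite{BFF} classified those of constant corank one between irreducible representations of any simple group. Their classification does not say whether the new kernel bundles are stable.

This paper deals with two questions raised by these results. The first is whether stability holds for an arbitrary group and an arbitrary irreducible representation. We prove that it does, leaving a short list of cases undecided. The method of \cite{BFL}, restriction to the closed orbit, cannot be used here: the restricted bundle may be unstable already for plane conics, see Remark \ref{veronese}. We restrict to general lines instead.

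The second question is how far the rank $d-1$ could be lowered on the space of binary forms. We show that no equivariant construction can gain more than a factor $3$.

\medskip

Let us fix the notation needed for the statements. Let $G$ be a simply connected complex semisimple group, and let $\lambda$ be a dominant weight which is non-zero on each simple factor. Write $V_\lambda$ for the irreducible module of highest weight $\lambda$, and $\PP V_\lambda\simeq\PP^N$ for the space of its one-dimensional quotients. Let $I$ be the set of simple roots $\alpha$ with $\langle\lambda,\alpha^\vee\rangle>0$. With Bourbaki's numbering, we call the pair $(G,I)$ \emph{special} if it is one of:
\begin{gather*}
(B_n,\{\alpha_n\})\ \text{ with } n\ge 2,\qquad (G_2,\{\alpha_1\}),\qquad (F_4,\{\alpha_3,\alpha_4\}),\\
(G,\{\alpha_1,\alpha_2\})\ \text{ with $G$ of type $A_2$, $B_2$, $G_2$ or $C_3$}.
\end{gather*}

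\begin{mainthm}\label{stable}
Let $N\ge3$ and $m\ge2$. There is a $G$-equivariant exact sequence of vector bundles:
\begin{equation}\label{seq}
0\to\W_{m,\lambda}\to\bigoplus_{\alpha\in I}V_{m\lambda-\alpha}\ot\OO_{\PP V_\lambda}
\xrightarrow{\Phi_{m,\lambda}}V_{(m-1)\lambda}\ot\OO_{\PP V_\lambda}(1)\to\OO_{\PP V_\lambda}(m)\to0.
\end{equation}
If $(G,I)$ is not special, then $\W_{m,\lambda}$ is slope-stable.
\end{mainthm}

The bundles of \cite{BFL} correspond to the pair $(A_n,\{\alpha_1\})$. For $G=\SL_2(\C)$, stability is \cite[Theorem 2]{BFL}, and we do not reprove it.

When $I$ has one element, the sequence \eqref{seq} is due to \cite{BFF}. By \cite[Theorem 3.1]{BFF}, these sequences give, up to transposition, all equivariant matrices of constant corank one attached to irreducible modules of a simple group. Their kernels are therefore stable for $N\ge 3$, except possibly for $(B_n,\{\alpha_n\})$ and $(G_2,\{\alpha_1\})$. In these two cases the closed orbit is homogeneous under a larger group, of type $D_{n+1}$ or $B_3$. Hence Theorem \ref{stable} covers every rational homogeneous variety of Picard number one, with its full connected automorphism group and any polarization with $N\ge 3$. It also covers, for instance, all spaces of multihomogeneous forms of dimension $N\ge3$.

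Our second result concerns the space $\PP^d=\PP(S^d\C^2)$ of binary forms.

\begin{mainthm}\label{split}
Every $\SL_2(\C)$-equivariant vector bundle of rank $r\le(d+2)/3$ on $\PP(S^d\C^2)$ is a direct sum of line bundles.
\end{mainthm}

This confirms the expected splitting in the whole range $r<d/3$ for equivariant bundles, with no assumption on stability or on the resolution. The bound is sharp for $2\le d\le 4$. We expect splitting for all $r\le d-2$, but we have not been able to prove this.

\medskip

In \S\ref{complex} we construct the sequence \eqref{seq}. Theorem \ref{split} is proved in \S\ref{binary}, by means of a linear differential equation attached to an equivariant bundle. The stability statement of Theorem \ref{stable} is proved in \S\ref{general}. In \S\ref{remarks} we discuss the restriction to the closed orbit and the limits of our arguments.

\section{The equivariant complex}\label{complex}

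Let $B\subset P\subset G$ be a Borel subgroup and the parabolic subgroup attached to $I$. Put $X=G/P$, with base point $o$, and let $L$ be the very ample line bundle on $X$ with $\HH^0(L)=V_\lambda^*$. The points of $\PP V_\lambda$ are the non-zero sections $f$ of $L$, up to scalars. Set:
\[
k=m-1,\qquad A=\HH^0(L^k)=V_{k\lambda}^*.
\]

Grade the Lie algebra $\fg$ by giving degree $1$ to the roots of $I$ and degree $0$ to the other simple roots, so that $\fp=\fg_{\ge0}$. Then $\fg_{-1}$ is a $P$-submodule of $T_oX=\fg/\fp$, on which the unipotent radical acts trivially. It is the direct sum of irreducible modules of highest weights $-\alpha$, for $\alpha\in I$. We get a homogeneous subbundle $\TT=\bigoplus_{\alpha\in I}\TT_\alpha$ of $T_X$. Since $m\ge 2$, the weights $m\lambda-\alpha$ are dominant, and the Borel--Weil theorem gives:
\[
U:=\HH^0(\TT^*\ot L^m)=\bigoplus_{\alpha\in I}V_{m\lambda-\alpha}^*.
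\]
For $f\in\HH^0(L)$ and $g\in A$, we restrict Wahl's Gaussian map \cite{W} to $\TT$, and put:
\[
J(f,g)=(f\,dg-k\,g\,df)|_\TT=f^m\,d(g/f^k)|_\TT\in U.
\]
We write $J_\alpha(f,g)$ for the restriction of $J(f,g)$ to $\TT_\alpha$.

\begin{lem}
For every $f\ne0$, the kernel of $J(f,-):A\to U$ is spanned by $f^k$.
\end{lem}

\begin{proof}
As $\fg_{-1}$ generates the Lie algebra $\fg_{<0}$, local sections of $\TT$ and their iterated brackets span $T_X$. So $J(f,g)=0$ if and only if $g/f^k$ is constant.
\end{proof}

We obtain an equivariant exact sequence of vector bundles on $\PP V_\lambda$:
\begin{equation}\label{dual}
0\to\OO(-m)\xrightarrow{f^k}A\ot\OO(-1)\xrightarrow{J}U\ot\OO\to\EE\to0.
\end{equation}
Its dual is \eqref{seq}, with $\W_{m,\lambda}=\EE^*$. We let $\cZ$ be the image of $J$, and put:
\begin{equation}\label{numbers}
z=\rk\cZ=\dim A-1,\qquad e=\rk\EE=\dim U-z,\qquad c=c_1(\EE)=z-k.
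\end{equation}

\begin{lem}\label{one}
If $N\ge3$, then $\HH^{N-2}(\EE(m-N-1))\simeq\C$.
\end{lem}

\begin{proof}
By \eqref{dual}, this space is isomorphic to $\HH^{N-1}(\cZ(m-N-1))$, hence to the kernel of $\HH^N(\OO(-N-1))\to A\ot\HH^N(\OO(m-N-2))$. The target vanishes since $m\ge2$.
\end{proof}

\section{The case of binary forms}\label{binary}

Here we prove Theorem \ref{split}; the notation of this section is independent of the rest of the paper. Let $\EE$ be an $\SL_2(\C)$-equivariant bundle of rank $r$ on $\PP^d$, with $d\ge3r-2$. We argue by induction on $r$, so we may assume $r\ge2$ and $d\ge 4$.

We attach to $\EE$ a linear differential equation and a plane curve of degree $r$, which records the weights of $\EE$ at the fixed points of a torus. The curve is in the spirit of the description of equivariant cohomology in \cite{BC}. The equation has rational solutions, and this will force the curve to be a union of lines.

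\subsection{The differential equation}

We view $\PP^d$ as the space of non-zero polynomials $f(s)$ of degree at most $d$, up to scalars. After splitting $\EE$ into two summands, we may assume that $-1\in\SL_2(\C)$ acts on it by a scalar. Twisting the action of a Borel subgroup by a character, we then get an action on $\EE$ of the substitutions $s\mapsto cs+t$.

The chart $\{f(0)\ne0\}$ has coordinates $v_j=(\log f)^{(j)}(0)$, for $1\le j\le d$, and $v_j$ has weight $j$ under $s\mapsto cs$. Since these weights are positive, $\EE$ has a homogeneous frame on this chart. In such a frame, the map $\EE_{f(s)}\to\EE_{f(cs)}$ is $c^D$, where $D$ is diagonal with integer entries $n_1\le\dots\le n_r$.

For any $f$ and any $t$ with $f(t)\ne0$, translation gives an isomorphism:
\[
Y(t;f):\EE_{f(s)}\to\EE_{f(s+t)}=\C^r.
\]
On the chart, $M=\partial_tY(0;f)$ is a matrix of polynomials in $v_1,\dots,v_d$. The group law gives:
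\begin{equation}\label{ode}
\partial_tY(t;f)=M\big((\log f)'(t),\dots,(\log f)^{(d)}(t)\big)\,Y(t;f).
\end{equation}
It also gives $Y(t;f(cs))\,c^D=c^D\,Y(ct;f)$ on the chart. Hence the entry $M_{hl}$ is homogeneous of weight $1+n_h-n_l$. In the same way, the substitutions $s\mapsto s/(1+ts)$ define a matrix $M^-$ whose entries have weight $-1+n_h-n_l$.

\begin{lem}
If $n_{j+1}\ge n_j+2$ for some $j$, then $\EE$ splits.
\end{lem}

\begin{proof}
For $h\le j<l$, the entries $M_{hl}$ and $M^-_{hl}$ have negative weight, so they vanish. Thus $D$, $M$ and $M^-$ preserve the span $\Sigma\subset\C^r$ of the last $r-j$ basis vectors. By \eqref{ode}, the subspace $Y(t;f)^{-1}\Sigma$ of $\EE_f$ does not depend on $t$. The open sets $\{f(t)\ne0\}$ cover $\PP^d$, so these subspaces form a subbundle $\EE'$. It is preserved by the Lie algebra on our chart, hence it is equivariant. By induction $\EE'$ and $\EE/\EE'$ split, and then so does $\EE$.
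\end{proof}

From now on we may therefore assume:
\begin{equation}\label{window}
n_r-n_1\le r-1.
\end{equation}

Put $\theta=t\partial_t$ and $\varphi=tf'(t)/f(t)$, and note that $t^j(\log f)^{(j)}=(\theta-1)\cdots(\theta-j+1)\varphi$. By homogeneity of $M$, the matrix $\widetilde Y=t^DY$ satisfies $\theta\widetilde Y=B[\varphi]\widetilde Y$, where:
\[
B[\varphi]=D+M\big(\varphi,\ (\theta-1)\varphi,\ \dots,\ (\theta-1)\cdots(\theta-d+1)\varphi\big).
\]
This expression makes sense for any function $\varphi$. Take indeterminates $a,\kappa$, and parameters $\varepsilon,\eta$ with $\varepsilon^2=\eta^2=0$. We define polynomial matrices $H(a)$, $B_\pm(a,\kappa)$ and $B_0(a,\kappa)$ by:
\[
B[a+\varepsilon t^\kappa+\eta t^{-\kappa}]=H+\varepsilon t^\kappa B_++\eta t^{-\kappa}B_-+\varepsilon\eta B_0.
\]
Changing the sign of $\kappa$ exchanges $B_+$ with $B_-$ and fixes $B_0$. For $\kappa=0$ we have $B_\pm=H'$ and $B_0=H''$. Set:
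\[
p(w,a)=\det(w-H(a)),\qquad R(w)=(w-H(a))^{-1}.
\]

For $0\le i\le d$, the torus acts on the fibre of $\EE$ at $f=s^i$ by a representation $\rho_i$, and $\widetilde Y(ct)=\widetilde Y(t)\rho_i(c)$. Differentiating at $c=1$, we see that $H(i)$ is conjugate to $\rho_i'(1)$. So \emph{the roots of $p(w,i)$ are the weights of $\EE$ at $s^i$}.

\subsection{A second order identity}

Consider the following rational function, modelled on the second order term of Hill's infinite determinant:
\[
\Theta=\tr\big(R(w)B_0\big)+\tr\big(R(w)B_-R(w+\kappa)B_+\big)+\tr\big(R(w)B_+R(w-\kappa)B_-\big).
\]
Clearing denominators, we get a polynomial which is even in $\kappa$:
\[
q(w,a,\kappa)=p(w-\kappa,a)\,p(w,a)\,p(w+\kappa,a)\,\Theta.
\]

\begin{lem}\label{degree}
The total degree of $p$ is $r$, and that of $q$ is at most $3r-2$.
\end{lem}

\begin{proof}
Say that a matrix over $\C[w,a,\kappa]$ has order $\le\nu$ if each entry $(h,l)$ has degree at most $\nu+n_h-n_l$. Orders add under products, and the trace of such a matrix has degree at most $\nu$.

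The expression substituted for $v_j$ has a term of degree $1\le j$ free of $\varepsilon$ and $\eta$, while the coefficients of $\varepsilon t^\kappa$ and $\eta t^{-\kappa}$ have degree $j-1$. So $w-H$, $B_\pm$ and $B_0$ have orders at most $1$, $0$ and $-1$ respectively. It follows that $\det(w-H)$ has degree $r$, and that the adjugate of $w-H$ has order at most $r-1$. The bound on $q$ follows.
\end{proof}

\begin{lem}\label{diamond}
If $i,k$ are integers with $1\le k\le i\le d-k$, then $p(w,i)$ divides $q(w,i,k)$.
\end{lem}

\begin{proof}
The polynomial $f=s^i(1+\varepsilon s^k/k)(1-\eta s^{-k}/k)$ is a point of $\PP^d$ with values in the local ring $S=\C[\varepsilon,\eta]/(\varepsilon^2,\eta^2)$. It has $\varphi=i+\varepsilon t^k+\eta t^{-k}$. Trivialize the pull-back of $\EE$ to $S$. As $f(t)$ is a unit of $S[t,t^{-1}]$, the matrix $\widetilde Y$ is invertible over this ring. Let $\widetilde Y_0$ be its value at $\varepsilon=\eta=0$, and write:
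\[
\widetilde Y=(1+\varepsilon Z_++\eta Z_-+\varepsilon\eta Z_0)\,\widetilde Y_0,
\]
where $Z_\pm$ and $Z_0$ are matrices of Laurent polynomials. The differential equation reads:
\[
\theta Z_\pm-[H,Z_\pm]=t^{\pm k}B_\pm,\qquad
\theta Z_0-[H,Z_0]=B_0+t^kB_+Z_-+t^{-k}B_-Z_+.
\]
Let $X_\pm$ be the coefficient of $t^{\pm k}$ in $Z_\pm$, and let $X_0$ be the constant term of $Z_0$. Then:
\[
B_\pm=\pm kX_\pm-[H,X_\pm],\qquad B_0+B_+X_-+B_-X_+=-[H,X_0].
\]
The first relation gives $R(w\pm k)B_\pm R(w)=X_\pm R(w)-R(w\pm k)X_\pm$. We substitute this in $\Theta$ and use the second relation, to get:
\[
\Theta=-\tr\big(R(w)[H,X_0]\big)-\tr\big(B_-R(w+k)X_+\big)-\tr\big(B_+R(w-k)X_-\big).
\]
The first trace is zero, because $R(w)$ commutes with $H$. So $p(w-k,i)\,p(w+k,i)\,\Theta$ is a polynomial in $w$.
\end{proof}

\begin{prop}\label{lines}
The polynomial $p(w,a)$ is a product of linear factors.
\end{prop}

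\begin{proof}
We first show that $p$ divides $q$. Let $\bar q$ be the remainder of $q$ on division by $p$, with respect to $w$. It is even in $\kappa$, and $\deg\bar q\le3r-2\le d$ by Lemma \ref{degree}. For $\kappa=0$ we have $q=p^3\Theta$, where $p^2\Theta$ is a polynomial. Hence $\kappa^2$ divides $\bar q$.

Let $1\le k\le d/2$, and assume that $\bar q=q_k\prod_{j=0}^{k-1}(\kappa^2-j^2)$. Then $\deg q_k\le d-2k$. By Lemma \ref{diamond}, the polynomial $q_k(w,a,k)$ vanishes for $d-2k+1$ values of $a$, so it is zero, and $\kappa^2-k^2$ divides $q_k$. By induction, $\bar q$ is divisible by a polynomial of degree $2\lfloor d/2\rfloor+2>d$. Thus $\bar q=0$.

Now fix a general value of $a$ and a root $w_0$ of $p(w,a)$, of multiplicity $\nu$. This root extends to a holomorphic function $w_0(a)$ with constant multiplicity. Let $\Gamma$ be a small circle around $w_0$. For small $\kappa\ne0$, the function $\Theta$ is regular at $w_0$, since $p$ divides $q$. Call $\Theta_0(w)$ and $\Theta_1(w)$ the first two summands of $\Theta$; the third one is then $\Theta_1(w-\kappa)$. Therefore:
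\[
0=\Res_{w_0}\Theta=\Res_{w_0}(\Theta_0+\Theta_1)+\Res_{w_0-\kappa}\Theta_1
=\frac1{2\pi\sqrt{-1}}\oint_\Gamma(\Theta_0+\Theta_1)\,dw.
\]
As $\kappa\to0$, the integrand tends uniformly on $\Gamma$ to:
\[
\tr(RH'')+\tr(RH'RH')=-\partial_a^2\log p.
\]
The residue of $-\partial_a\log p$ at $w_0(a)$ is $\nu w_0'(a)$, so in the limit we get $\nu w_0''(a)=0$. Hence all roots of $p$ are affine functions of $a$.
\end{proof}

\subsection{Proof of Theorem \ref{split}}

By Proposition \ref{lines}, the weights of $\EE$ at $s^i$ are $n_j+b_ji$, for some constants $b_1,\dots,b_r$. Taking $i=1$ shows that the $b_j$ are integers. The Weyl group exchanges the points $1$ and $s^d$. So by \eqref{window}, the weights at each of these two points lie in an interval of length $r-1$, and:
\[
|b_j-b_l|\,d\le2(r-1)<d.
\]
Thus all $b_j$ are equal. The weight of $\OO(-1)$ at $s^i$ is $i$, so after a twist we may assume that $\EE$ has the same weights $n_1,\dots,n_r$ at all fixed points.

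The equivariant cohomology of $\PP^d$ injects into that of the fixed locus. Hence $\EE$ has the Chern classes of a trivial bundle. On the line $\ell$ through $1$ and $s^d$, the bundle $\EE$ is a sum of torus-equivariant line bundles. The weights of a summand $\OO_\ell(h)$ at the two fixed points differ by $hd$, so $h=0$ by \eqref{window}. Thus $\EE|_\ell$ is trivial.

Let $\Pi$ be a plane containing $\ell$. Then $\EE$ is trivial on a general line of $\Pi$, so $\HH^0(\EE|_\Pi(-1))$ and $\HH^2(\EE|_\Pi(-1))=\HH^0(\EE^*|_\Pi(-2))^*$ vanish. By Riemann--Roch, $\HH^1(\EE|_\Pi(-1))$ vanishes too. A frame of $\EE|_\ell$ therefore lifts to $r$ sections of $\EE|_\Pi$, whose determinant is a non-zero constant. So $\EE|_\Pi$ is trivial. By Horrocks' theorem, a bundle that splits on a plane splits on $\PP^d$, see \cite[Ch.~I, Theorem 2.3.2]{OSS}. \qed

\section{The general case}\label{general}

We go back to the notation of \S\ref{complex}. We assume that $(G,I)$ is not special and that $G\ne\SL_2(\C)$, so $\dim X\ge2$. We will show that a destabilizing invariant subsheaf of $\EE$ must have large rank, and that the same holds for the quotient by it. The two bounds will add up to more than $\rk\EE$.

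\subsection{Invariant subsheaves of a trivial bundle}

The next lemma is an instance of the submodularity lemma of \cite[\S6.1]{ABRS}. For irreducible modules it appears in \cite[\S11]{L}, and in \cite[Lemma 5.1]{WW}, where it is applied to a different stability problem.

\begin{lem}\label{translate}
Let $K$ be a subspace of a finite-dimensional $G$-module $M$. Let $\delta(K)$ be the maximum of $\dim(K\cap S)/\dim S$ over the non-zero submodules $S\subset M$. Then, for general $\gamma\in G$:
\[
\dim(K\cap\gamma K)\le\delta(K)\dim K.
\]
\end{lem}

\begin{proof}
For a subspace $S\subset M$, let $h(S)$ be the value of $\dim(S\cap\gamma K)$ for general $\gamma$. The function $h$ is $G$-invariant, and $h(S+S')+h(S\cap S')\ge h(S)+h(S')$. So the subspaces that maximize $h(S)/\dim S$ are closed under sums. The largest one is a submodule, and for it $h(S)=\dim(K\cap S)$. Hence the maximum is $\delta(K)$, and $h(K)\le\delta(K)\dim K$.
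\end{proof}

\begin{lem}\label{sections}
Let $\KK\subset M\ot\OO_{\PP V_\lambda}$ be an invariant subsheaf, and let $f$ be a point where it is a subbundle. Then, for a general line $\ell\subset\PP V_\lambda$:
\[
c_1(\KK)+\rk\KK\le h^0(\KK|_\ell)\le\delta(\KK_f)\rk\KK.
\]
\end{lem}

\begin{proof}
The first inequality is Riemann--Roch. We have $\KK_{\gamma f}=\gamma\KK_f$. By Lemma \ref{translate} and semicontinuity, two general fibres of $\KK$ meet in dimension at most $\delta(\KK_f)\rk\KK$. A section of $\KK|_\ell$ is a constant vector of $M$, lying in both fibres.
\end{proof}

\subsection{Restriction to Schubert curves and surfaces}

\begin{lem}\label{hartogs}
Let $Y\subset X$ be a Schubert variety of dimension $j\in\{1,2\}$, and let $F\subset\HH^0(L)$ be a general subspace of dimension $j$. Let $g\in A$. If $g|_{\gamma Y}$ lies in the image of $S^kF$ for general $\gamma\in G$, then $g$ lies in the image of $S^kF\to A$.
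\end{lem}

\begin{proof}
The images of $\HH^0(L)$ in $\HH^0(L|_{\gamma Y})$ form a globally generated bundle on $G/B$. Its rank is at least $j+1$, since $L$ is very ample. So $F\to\HH^0(L|_{\gamma Y})$ is injective on an open set $\Omega\subset G/B$ whose complement has codimension at least $2$.

Over $\Omega$, the map $S^kF\to\HH^0(L^k|_{\gamma Y})$ is also injective, because $Y$ is integral and forms in $j\le 2$ variables are products of linear forms. So $S^kF\ot\OO_\Omega$ is a subbundle of the bundle with fibres $\HH^0(L^k|_{\gamma Y})$. The section defined by $g$ lies in it generically, hence on all of $\Omega$. This gives a morphism $\Omega\to S^kF$, which extends to $G/B$ and is therefore constant.
\end{proof}

\begin{lem}\label{component}
For general $f$ and every $\alpha\in I$, the map $J_\alpha(f,-)$ has rank $z$.
\end{lem}

\begin{proof}
The translates of the Schubert curve $Y=\overline{Bs_\alpha o}$ are tangent to $\TT_\alpha$. If $J_\alpha(f,g)=0$, then $g/f^k$ is constant on a general translate. By Lemma \ref{hartogs}, $g$ is a multiple of $f^k$.
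\end{proof}

Next we need a surface tangent to $\TT$. This is the only place where we use that $(G,I)$ is not special.

\begin{lem}\label{roots}
There are $\alpha\in I$ and a simple root $\beta\ne\alpha$ such that the root $s_\alpha(\beta)$ has degree $1$.
\end{lem}

\begin{proof}
The condition means that either $\beta\in I$ is orthogonal to $\alpha$, or $\beta\notin I$ and $\langle\beta,\alpha^\vee\rangle=-1$. Suppose that no such pair exists. Then $I$ consists of one node or of two adjacent nodes of the Dynkin diagram, so $G$ is simple. Moreover, any neighbour $\beta\notin I$ of a node $\alpha\in I$ is longer than $\alpha$. Thus $I$ is either the whole diagram, or the set of all short simple roots of a diagram which is not simply laced. As $|I|\le 2$, this leaves only $\SL_2(\C)$ and the special pairs.
\end{proof}

Fix such $\alpha$ and $\beta$. Put $w=s_\beta s_\alpha$ and $Y^\circ=Bwo$, and let $Y$ be the closure of $Y^\circ$. The tangent space of $w^{-1}Y^\circ$ at $o$ is the plane spanned by the root vectors of weights $-\alpha$ and $-s_\alpha(\beta)$. This plane lies in $\fg_{-1}$, so every translate of the surface $Y^\circ$ is tangent to $\TT$.

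The same plane is $B$-stable in $\fg/\fp$. Its determinant is thus a highest weight line, and generates an irreducible $P$-submodule of $\wedge^2\fg_{-1}$. Let $\Lambda\subset\wedge^2\TT$ be the corresponding bundle, and set:
\[
U'=\HH^0(\Lambda^*\ot L^{m+1}).
\]
By the Borel--Weil theorem, $U'$ is irreducible or zero.

Given $\omega\in U$, extend it locally to a section $\tilde\omega$ of $\Omega^1_X\ot L^m$, and put:
\[
D(f,\omega)=(f\,d\tilde\omega-m\,df\wedge\tilde\omega)|_\Lambda=f^{m+1}\,d(\tilde\omega/f^m)|_\Lambda\in U'.
\]
This does not depend on the extension. Indeed, the fibres of $\Lambda$ are spanned by tangent planes to translates of $Y^\circ$, and the pull-back of $\tilde\omega$ to such a translate depends only on $\omega$. The operator $D$ is a twisted form of a component of the Bernstein--Gelfand--Gelfand complex of $X$. Since $D(f,J(f,g))=0$, we get an equivariant morphism:
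\[
\Delta:\EE(-1)\to U'\ot\OO_{\PP V_\lambda}.
\]
We do not claim that $\Delta$ is injective. The following weaker property is enough.

\begin{prop}\label{inject}
For a general line $\ell$, the map $\HH^0(\EE(-1)|_\ell)\to U'$ induced by $\Delta$ is injective.
\end{prop}

\begin{proof}
Write the points of $\ell$ as $xf+yf'$. For $g\in A$, we have $xJ(f,g)+yJ(f',g)=0$ in $\EE(1)|_\ell$. So we get a global section of $\EE(-1)|_\ell$:
\[
\sigma_g=J(f',g)/x=-J(f,g)/y.
\]
Consider the maps induced by \eqref{dual}:
\[
\HH^0(\EE(-1)|_\ell)\hookrightarrow\HH^1(\cZ(-1)|_\ell)\twoheadleftarrow A\ot\HH^1(\OO_\ell(-2)).
\]
Up to sign, $\sigma_g$ and the \v Cech cocycle $g/(xy)$ have the same image. Hence every section of $\EE(-1)|_\ell$ is of the form $\sigma_g$.

Put $\tau=f'/f$ and $\psi=g/f^k$. Then $J(f',g)=f^m(\tau\,d\psi-k\psi\,d\tau)|_\TT$. Evaluating the constant section $\Delta(\sigma_g)$ at the point $f$, we find:
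\[
\Delta(\sigma_g)=D(f,J(f',g))=m\,f^{m+1}\,(d\tau\wedge d\psi)|_\Lambda.
\]
Assume that this is zero, so that $d\tau\wedge d\psi$ vanishes on a general translate $\gamma Y^\circ$. By Bertini's theorem, the divisors of $f$ and $f'$ meet transversally at some point of $\gamma Y^\circ$. After trivializing $L$, the sections $f,f'$ are local analytic coordinates at this point. The function $\psi$ is constant along the lines through the origin. So the holomorphic function $g=f^k\psi$ is homogeneous of degree $k$, that is, it is a form of degree $k$ in $f,f'$. This identity extends to $\gamma Y$. By Lemma \ref{hartogs}, $g$ is a form of degree $k$ in $f,f'$ on all of $X$.

It remains to see that $\sigma_g=0$ for such $g$. For $g=f^k\tau^j$ with $0\le j\le k$, we have $J(f',g)=(j-k)f^m\tau^jd\tau|_\TT$. This is zero if $j=k$, and a multiple of $J(f,f^k\tau^{j+1})$ if $j<k$. So $\sigma_g$ vanishes at the point $f$. The same computation applies with $f+yf'$ in place of $f$, for every $y\in\C$. Thus $\sigma_g=0$.
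\end{proof}

\subsection{Invariant subsheaves of $\EE$}

Let $\mu=c/e$ be the slope of $\EE$, and put $u'=\dim U'$. The bundle $L^k$ has no base points, while every pencil in $|L|$ has some. So $\dim A>k+1$, that is, $c>0$. Riemann--Roch and Proposition \ref{inject} give:
\begin{equation}\label{big}
0<c\le h^0(\EE(-1)|_\ell)\le u'.
\end{equation}
In particular, $U'$ is irreducible.

\begin{lem}\label{sub}
An invariant subsheaf $\FF\subset\EE$ of rank $s$ satisfies $c_1(\FF)\le s^2/u'$. Moreover, $\mu<1$.
\end{lem}

\begin{proof}
Let $\KK=\Delta(\FF(-1))$. Its rank $s'$ is at most $\min(s,u')$. As $U'$ is irreducible, a general fibre of $\KK$ has $\delta(\KK_f)=s'/u'$. By Proposition \ref{inject} and Lemma \ref{sections}:
\[
c_1(\FF)\le h^0(\FF(-1)|_\ell)\le h^0(\KK|_\ell)\le (s')^2/u'.
\]
This proves the first claim. For $\FF=\EE$ it gives $c\le e$, and equality forces $s'=e=u'$. In that case $\Delta$ is a generically bijective map between bundles with the same $c_1$, hence an isomorphism. This contradicts Lemma \ref{one}.
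\end{proof}

\begin{lem}\label{quot}
Let $\Q$ be an invariant torsion-free quotient of $\EE$, of rank $q>0$ and slope at most $\mu$. Then $q\ge(1-\mu)(e+z)$.
\end{lem}

\begin{proof}
We apply Lemma \ref{sections} to $\Q^*\subset\EE^*\subset U^*\ot\OO$ at a general point $f$, and get $\delta(\Q^*_f)\ge1-\mu$.

A proper non-zero submodule $S\subset U^*$ is the sum of some, but not all, of the $V_{m\lambda-\alpha}$. By Lemma \ref{component}, each of these summands has dimension at least $z$, so $\dim S\le e$. The same lemma shows that $\EE^*_f\cap S$ has codimension $z$ in $S$. Since $z>c$, we get:
\[
\frac{\dim(\Q_f^*\cap S)}{\dim S}\le1-\frac z{\dim S}\le 1-\frac ze<1-\mu.
\]
So the maximum $\delta(\Q^*_f)$ is attained at $S=U^*$, and it equals $q/(e+z)$.
\end{proof}

\begin{prop}\label{invariant}
Every invariant subsheaf $\FF\subset\EE$ with $0<\rk\FF<e$ has slope smaller than $\mu$.
\end{prop}

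\begin{proof}
Suppose that $\FF$ has slope at least $\mu$. We may assume that it is saturated. Lemma \ref{sub} and \eqref{big} give $\rk\FF\ge\mu u'\ge\mu c$. Applying Lemma \ref{quot} to $\EE/\FF$, and using $\mu e=c$, we obtain:
\[
e=\rk\FF+\rk(\EE/\FF)\ge\mu c+(1-\mu)(e+z)=e+(1-\mu)(z-c).
\]
This is absurd, because $\mu<1$, and $z-c=m-1>0$ by \eqref{numbers}.
\end{proof}

\subsection{Proof of Theorem \ref{stable}}

The passage from invariant subsheaves to arbitrary ones is standard, compare \cite[\S7]{OR}. The Harder--Narasimhan filtration of $\EE$ is invariant, so $\EE$ is slope-semistable by Proposition \ref{invariant}.

The sum of all stable reflexive subsheaves of $\EE$ of slope $\mu$ is invariant too. Outside a subset of codimension $2$, it agrees with a direct sum $\FF_1\oplus\dots\oplus\FF_t$ of some of them. By Proposition \ref{invariant}, it has rank $e$. The inclusion $\bigoplus_i\FF_i\subset\EE$ is then an equality, since both sheaves are reflexive, with the same rank and first Chern class.

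The group $G$ permutes the finitely many isomorphism classes of the $\FF_i$. It has no proper subgroup of finite index, so it fixes each of them. Every isotypic component of $\EE$ is therefore invariant, and Proposition \ref{invariant} gives $\EE\simeq\FF_1^{\oplus t}$. By Lemma \ref{one}, $t=1$. So $\EE$ is slope-stable, and so is its dual $\W_{m,\lambda}$. \qed

\section{Further remarks}\label{remarks}

\begin{rem}\label{veronese}
For $G=\SL_{n+1}(\C)$ with $n\ge2$, the 2018 arXiv version of \cite[\S3.4]{BFL} deduces stability from the assertion that the pull-back to $\PP^n$ by the Veronese map is stable. That assertion fails in general.

Take $n=2$, let $\lambda_1$ be the first fundamental weight, and let $v:\PP^2\to\PP^5$ be the map $x\mapsto x^2$. The bundles $v^*\W_{3,2\lambda_1}$ and $\W_{6,\lambda_1}$ lie in the same trivial bundle of rank $35$. Their fibres at $x$ are the annihilators of the forms $x^6d(g/x^4)$ with $g$ a quartic, and of the forms $x^6d(h/x^5)$ with $h$ a quintic, respectively. Taking $h=xg$ shows that $\W_{6,\lambda_1}\subset v^*\W_{3,2\lambda_1}$. By \eqref{numbers}, the subbundle has rank $15$ and degree $-15$, while $v^*\W_{3,2\lambda_1}$ has rank $21$ and degree $-24$. So the pull-back is not even semistable.

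The conclusion of \cite[Theorem 1]{BFL} is nevertheless correct, since \S\ref{general} proves it without using that assertion.
\end{rem}

\begin{rem}
The assumption $N\ge3$ cannot be dropped. For $G=\SL_3(\C)$ and $\lambda=\lambda_1$ we have $c=e=\binom m2$. The proof of Lemma \ref{sub} then shows that $\W_{m,\lambda_1}\simeq\OO_{\PP^2}(-1)^{\oplus e}$.
\end{rem}

\begin{rem}
We know of no special pair for which $\W_{m,\lambda}$ is unstable. For these pairs our proof lacks the surface provided by Lemma \ref{roots}, and hence the linear map $\Delta$.

For binary forms, Theorem \ref{split} and \cite[Theorem 2]{BFL} show that, for $d\ge3$, the least rank $r_d$ of a non-split equivariant bundle on $\PP(S^d\C^2)$ satisfies:
\[
d/3+1\le r_d\le d-1.
\]
The factor $3$ comes from the three factors in the denominator of $\Theta$.
\end{rem}

\end{document}
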